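# The Degond–Motsch continuum limit from one equation on the line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Degond and Motsch derived the hydrodynamic limit of the kinetic Vicsek model by introducing and classifying generalized collision invariants, which solve an elliptic problem on the sphere. We give a short, self-contained proof of their theorem in which no equation is solved on the sphere. It covers angle-dependent alignment rates and gives the same coefficients. In Mercator coordinates, the collision operator acts on the first azimuthal harmonic through the coercive operator $U\mapsto-(mU')'+mU$ on the real line. The transverse flux is a bounded linear functional of that harmonic, and its Riesz representation yields the equation for the mean direction.

## 1. The theorem

Fix $d>0$ and a smooth function $\nu\ge0$ on $[-1,1]$, not identically zero. Let $\sigma$ be an antiderivative of $\nu$. For $\Omega\in\mathbb S^2$ put

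$$
m(\mu)=Ce^{\sigma(\mu)/d},\qquad M_\Omega(\omega)=m(\omega\cdot\Omega),\qquad P_\Omega=\mathrm{Id}-\Omega\otimes\Omega,
$$

with $C$ chosen so that $\int_{\mathbb S^2}M_\Omega\,\mathrm d\omega=1$. Since $d\,\nabla_\omega\log M_\Omega=\nu(\omega\cdot\Omega)P_\omega\Omega$, the collision operator has the two forms

$$
Q_\Omega f:=d\,\Delta_\omega f-\nabla_\omega\cdot\big(f\,\nu(\omega\cdot\Omega)P_\omega\Omega\big)
=d\,\nabla_\omega\cdot\Big(M_\Omega\nabla_\omega\frac f{M_\Omega}\Big). \tag{1}
$$

Write $T=\partial_t+\omega\cdot\nabla_x$ and $j[f]=\int_{\mathbb S^2}\omega f\,\mathrm d\omega$. The kinetic model of [1] is

$$
\varepsilon\,Tf^\varepsilon=Q_{\Omega^\varepsilon}f^\varepsilon+R^\varepsilon,
\qquad \Omega^\varepsilon=\frac{j[f^\varepsilon]}{|j[f^\varepsilon]|}. \tag{2}
$$

This presupposes $j[f^\varepsilon]\neq0$. In [1] the remainder $R^\varepsilon$ is $O(\varepsilon^2)$.

To define the coefficients, set

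$$
\mu=\tanh s,\qquad r=\operatorname{sech}s=\sqrt{1-\mu^2}\qquad(s\in\mathbb R).
$$

We regard $m$ and $\nu$ as functions of $s$, and primes denote $s$-derivatives. In §3.1 we show that

$$
Ag:=-(mg')'+mg=mr^3 \tag{3}
$$

has a unique solution $g\in H^1(\mathbb R)$, and that $g>0$. With the weight $w=gmr^3$, define

$$
c_1=2\pi\int_{-1}^1\mu\,m(\mu)\,\mathrm d\mu,\qquad
c_2=\frac{\int_{\mathbb R}\mu\nu w\,\mathrm ds}{\int_{\mathbb R}\nu w\,\mathrm ds},\qquad
\lambda=d\,\frac{\int_{\mathbb R}w\,\mathrm ds}{\int_{\mathbb R}\nu w\,\mathrm ds}. \tag{4}
$$

Then $\lambda>0$. Also $c_1>0$, because $m$ is nondecreasing and not constant. We check in §3.4 that these are exactly the coefficients of [1].

**Theorem** (Degond–Motsch [1, Theorem 1.1]). *Let $D\subset\mathbb R^3\times\mathbb R$ be open, and let $f^\varepsilon\ge0$ solve (2) on $D\times\mathbb S^2$. Assume that:*

- *$f^\varepsilon$ is $C^2$ in $\omega$, and $\sup_\omega|R^\varepsilon|=o(\varepsilon)$ at each $(x,t)\in D$;*
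- *$f^\varepsilon$, $\partial_tf^\varepsilon$ and $\nabla_xf^\varepsilon$ are continuous and converge locally uniformly as $\varepsilon\to0$.*

*Let $f^0=\lim f^\varepsilon$ and $\rho=\int f^0\,\mathrm d\omega$. Then $f^0=\rho M_\Omega$, where $\Omega=j[f^0]/|j[f^0]|$ wherever $\rho>0$, and*

$$
\partial_t\rho+\nabla_x\cdot(c_1\rho\Omega)=0, \tag{5}
$$

$$
\rho\big(\partial_t\Omega+c_2(\Omega\cdot\nabla_x)\Omega\big)+\lambda P_\Omega\nabla_x\rho=0. \tag{6}
$$

At a point where $\rho=0$, the direction $\Omega$ is arbitrary and terms with a factor $\rho$ are read as zero. Equation (6) is then trivial, since $\nabla_x\rho=0$ at a minimum of $\rho$.

The theorem is labelled "formal" in [1] because it assumes that "all functions are as regular as needed and that all convergences are as strong as needed". The hypotheses above make that assumption explicit, and they require no convergence of angular derivatives. As in [1], convergence of $f^\varepsilon$ is a hypothesis.

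## 2. Earlier proofs and what is new

The equilibria and the mass equation (5) are easy. The difficulty is (6), because momentum is not conserved. Degond and Motsch obtain it in four stages.

1. They define generalized collision invariants (GCIs). A Lagrange multiplier argument turns the definition into an elliptic equation on $\mathbb S^2$.
2. They solve this equation in $H^1(\mathbb S^2)$ modulo constants, using the Poincaré inequality and the Lax–Milgram theorem, and so determine all GCIs.
3. They separate variables and reach an ordinary differential equation that degenerates at both endpoints. A second Lax–Milgram argument, in a weighted space, and a maximum principle handle this equation.
4. They test the kinetic equation against a GCI and evaluate four terms, using tensor moments of order up to three.

The later derivations known to us retain this framework. Frouvelle [2] works with a corrected definition of GCIs and extends the method to all dimensions. Degond, Dimarco, Mac and Wang [3] give a compact account for constant $\nu$, but quote the GCI lemma from [1, 2]. For related models, Bostan and Carrillo [4] determine the invariants and their symmetries from an elliptic equation on the sphere, and Aceves-Sánchez, Bostan, Carrillo and Degond [5] identify GCIs with the collision invariants of a linearized operator. Jiang, Xiong and Zhang [7] address the separate problem of proving convergence.

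**What is new is the proof.** Stages 1–3 are replaced by one application of the Riesz representation theorem in the ordinary space $H^1(\mathbb R)$ and one integration by parts. Two choices make this possible.

- **We take the first azimuthal harmonic before solving anything.** On that harmonic the operator has no kernel. There is no solvability condition, quotient space or Poincaré inequality. We never differentiate a test function on the sphere, so there is no need to match an ODE solution with a PDE solution across the poles.
- **We use Mercator coordinates.** The reduced operator is then uniformly elliptic, and its quadratic form is equivalent to the squared $H^1(\mathbb R)$ norm. There are no singular coefficients or weighted spaces.

Several ingredients are not new. The dissipation identity in Step 1 below is from [1], as is the idea of testing (2) against a function that depends on $\Omega^\varepsilon$. Our test function equals their vector GCI up to a quarter turn about $\Omega$, though we use none of their results about it. We shorten stage 4 by a parity argument of a kind common in later work, for example [6].

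Besides calculus and the Riesz theorem, we use only the basic facts about $H^1(\mathbb R)$: it is a Hilbert space, $C_c^\infty(\mathbb R)$ is dense in it, and its elements are continuous and vanish at infinity [8, Chapter 8].

## 3. Proof

### 3.1. The function $g$

Since $m$ lies between two positive constants,

$$
a(v,z)=\int_{\mathbb R}m\,(v'z'+vz)\,\mathrm ds
$$

is an inner product on $H^1(\mathbb R)$ equivalent to the usual one. Since $mr^3\in L^2(\mathbb R)$, the Riesz theorem gives a unique $g\in H^1(\mathbb R)$ such that

$$
a(g,v)=\int_{\mathbb R}mr^3v\,\mathrm ds\qquad\text{for all }v\in H^1(\mathbb R). \tag{7}
$$

This is the weak form of (3). It shows that $(mg')'$ is continuous, so $g\in C^2$.

Suppose $g\le0$ somewhere. As $g$ vanishes at infinity, it attains a nonpositive minimum. At that point $g'=0$ and $Ag=-mg''+mg\le0$, contradicting (3). Hence $g>0$.

### 3.2. A formula for the transverse flux

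Given an orthonormal frame $(e_1,e_2,\Omega)$, the Mercator coordinates on the sphere are

$$
\omega=\mu(s)\,\Omega+r(s)\,e(\varphi),\qquad e(\varphi)=e_1\cos\varphi+e_2\sin\varphi .
$$

Since $\mu'=r^2$ and $r'=-\mu r$, the vectors $\partial_s\omega$ and $\partial_\varphi\omega$ are orthogonal and both have length $r$. Therefore $\mathrm d\omega=r^2\,\mathrm ds\,\mathrm d\varphi$, and (1) becomes

$$
r^2Q_\Omega f=d\,\big[\partial_s(m\,\partial_su)+m\,\partial_\varphi^2u\big],\qquad u=f/M_\Omega. \tag{8}
$$

**Lemma.** *For every $\Omega\in\mathbb S^2$ and every $f\in C^2(\mathbb S^2)$,*

$$
\int_{\mathbb S^2}(Q_\Omega f)\,g\,e\;\mathrm d\omega=-d\,P_\Omega\,j[f]. \tag{9}
$$

*Proof.* Let $U(s)=\int_0^{2\pi}u\,e\,\mathrm d\varphi$ be the first harmonic of $u$. Multiply (8) by $e$ and integrate in $\varphi$. Since $\partial_\varphi^2e=-e$, we get

$$
r^2\int_0^{2\pi}(Q_\Omega f)\,e\,\mathrm d\varphi=-d\,AU.
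$$

The gradient of $u$ on the sphere is bounded, so $\partial_su$ and $\partial_\varphi u$ are $O(r)$. Thus $U'$ and $U=\int_0^{2\pi}\partial_\varphi u\,\partial_\varphi e\,\mathrm d\varphi$ are both $O(r)$. In particular, the components of $U$ lie in $H^1(\mathbb R)$, and $gmU'$ vanishes at infinity. Integrating by parts and using (7) componentwise,

$$
-\frac1d\int_{\mathbb S^2}(Q_\Omega f)\,g\,e\,\mathrm d\omega
=\int_{\mathbb R}g\,AU\,\mathrm ds
=a(g,U)
=\int_{\mathbb R}mr^3U\,\mathrm ds
=\int_{\mathbb S^2}f\,re\,\mathrm d\omega .
$$

The last integral is $P_\Omega j[f]$, because $re=P_\Omega\omega$. ∎

### 3.3. The limit

Fix $(x,t)\in D$ and complete $\Omega^\varepsilon(x,t)$ to an orthonormal frame. By compactness, these frames converge along some sequence $\varepsilon\to0$ to a frame $(e_1,e_2,\Omega_*)$. All limits below are taken along this sequence.

**Step 1: equilibrium.** By (2), $Q_{\Omega^\varepsilon}f^\varepsilon\to0$ uniformly in $\omega$. Also $u^\varepsilon=f^\varepsilon/M_{\Omega^\varepsilon}$ converges uniformly to $f^0/M_{\Omega_*}$. By (1),

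$$
d\int_{\mathbb S^2}M_{\Omega^\varepsilon}|\nabla_\omega u^\varepsilon|^2\,\mathrm d\omega
=-\int_{\mathbb S^2}u^\varepsilon\,Q_{\Omega^\varepsilon}f^\varepsilon\,\mathrm d\omega\longrightarrow0 .
$$

So $f^0/M_{\Omega_*}$ has zero distributional gradient and is constant. Hence $f^0=\rho M_{\Omega_*}$, and by axial symmetry $j[f^0]=c_1\rho\,\Omega_*$. Since $c_1>0$, we have $\Omega_*=\Omega(x,t)$ if $\rho(x,t)>0$.

The point $(x,t)$ was arbitrary. Thus $f^0=\rho M_\Omega$ and $j[f^0]=c_1\rho\Omega$ throughout $D$, and $\Omega$ is $C^1$ on $\{\rho>0\}$.

**Step 2: mass.** Integrate (2) over the sphere, where the collision term has integral zero. Divide by $\varepsilon$ and pass to the limit. This gives $\int Tf^0\,\mathrm d\omega=0$, which is (5).

**Step 3: direction.** Suppose $\rho(x,t)>0$. By the definition of $\Omega^\varepsilon$, we have $P_{\Omega^\varepsilon}j[f^\varepsilon]=0$. So if we integrate (2) against $g\,e$ in the frame of $\Omega^\varepsilon$, the collision term vanishes by (9). Divide by $\varepsilon$. The frames converge, $Tf^\varepsilon$ converges uniformly, and $gr^2$ is integrable. We may therefore pass to the limit in the variables $(s,\varphi)$, obtaining

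$$
\int_{\mathbb R}g\,r^2\int_0^{2\pi}(Tf^0)\,e\;\mathrm d\varphi\,\mathrm ds=0. \tag{10}
$$

By the chain rule, $Tf^0=m\,[\,T\rho+(\rho\nu/d)\,\omega\cdot T\Omega\,]$. Derivatives of $\Omega$ are orthogonal to $\Omega$, so $\omega\cdot T\Omega=r\,e\cdot T\Omega$. Write $T=T_\parallel+r\,e\cdot\nabla_x$, where $T_\parallel=\partial_t+\mu\,\Omega\cdot\nabla_x$. Then

$$
Tf^0=m\Big[T_\parallel\rho+\frac{\rho\nu}d\,r^2\,e\cdot(e\cdot\nabla_x)\Omega\Big]
+mr\;e\cdot\Big[\nabla_x\rho+\frac{\rho\nu}d\,T_\parallel\Omega\Big].
$$

The first bracket is even in $e$ and contributes nothing to (10). The second bracket does not depend on $\varphi$, and $\int_0^{2\pi}(e\cdot b)\,e\,\mathrm d\varphi=\pi P_\Omega b$ for every $b\in\mathbb R^3$. So (10) reads

$$
\int_{\mathbb R}w\,\Big[P_\Omega\nabla_x\rho+\frac{\rho\nu}d\big(\partial_t\Omega+\mu\,(\Omega\cdot\nabla_x)\Omega\big)\Big]\,\mathrm ds=0 .
$$

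Dividing by $d^{-1}\int\nu w\,\mathrm ds>0$ gives (6). ∎

### 3.4. The coefficients are those of Degond and Motsch

The definition of $c_1$ is the same as in [1]. The other two coefficients are defined there through the solution $\tilde g(\mu)$ of

$$
-(1-\mu^2)\,\partial_\mu\big(e^{\sigma/d}(1-\mu^2)\,\partial_\mu\tilde g\big)+e^{\sigma/d}\tilde g=-(1-\mu^2)^{3/2}e^{\sigma/d}
$$

that satisfies

$$
\int_{-1}^1\Big[\frac{\tilde g^2}{1-\mu^2}+(1-\mu^2)(\partial_\mu\tilde g)^2\Big]\mathrm d\mu<\infty .
$$

We have $(1-\mu^2)\partial_\mu=\partial_s$ and $\mathrm d\mu=r^2\,\mathrm ds$. These two conditions therefore say that $A\tilde g=-mr^3$ and $\tilde g\in H^1(\mathbb R)$. Hence $\tilde g=-g$.

In [1], $c_2$ and $\lambda$ are the normalized averages of $\mu$ and $d/\nu$ against $(1-\mu^2)\,\nu\,h\,m\,\mathrm d\mu$, where $h=\tilde g/r$. This weight equals $-\nu w\,\mathrm ds$, which gives (4).

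## 4. Complements

The proof of the theorem is complete, and it uses nothing from this section.

### 4.1. Hyperbolicity

Fix a state with $\rho>0$ and a direction $\xi\in\mathbb R^3$. The symbol of (5)–(6) acts on $(p,q)\in\mathbb R\times\Omega^\perp$ by

$$
(p,q)\longmapsto\Big(c_1(\Omega\cdot\xi)\,p+c_1\rho\,\xi\cdot q,\ \ \frac\lambda\rho\,p\,P_\Omega\xi+c_2(\Omega\cdot\xi)\,q\Big).
$$

It is symmetric for the inner product $(\lambda/\rho)\,p\tilde p+c_1\rho\,q\cdot\tilde q$, so it is diagonalizable with real eigenvalues. This recovers the hyperbolicity result of [1, §4.4].

### 4.2. The order of the two speeds

The relative size of $c_1$ and $c_2$ was left open in [1, §4.4]. Frouvelle [2] gave expansions of the coefficients for small and large noise. For constant $\nu$, formula (7) settles the question at every noise level.

**Proposition.** *If $\nu$ is a positive constant, then $c_2<c_1$ for every $d>0$.*

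*Proof.* Put $\kappa=\nu/d$. Let $\langle\cdot\rangle$ denote the average on $[-1,1]$ with density proportional to $e^{\kappa\mu}$, so that $c_1=\langle\mu\rangle$. Define

$$
c_*=\frac{\int\mu\,mr^4\,\mathrm ds}{\int mr^4\,\mathrm ds}=\frac{\langle\mu(1-\mu^2)\rangle}{\langle1-\mu^2\rangle}.
$$

From $m'=\kappa r^2m$, $r'=-\mu r$ and $r''=r-2r^3$ we get $Ar=(2+\kappa\mu)\,mr^3$. Test this identity against $g$ and against $r$, and use (7):

$$
a(r,g)=(2+\kappa c_2)\,a(g,g),\qquad a(r,r)=(2+\kappa c_*)\,a(g,r).
$$

Here $a(g,r)=\int mr^4\,\mathrm ds>0$. The Cauchy–Schwarz inequality $a(g,r)^2\le a(g,g)\,a(r,r)$ therefore gives $c_2\le c_*$.

It remains to show $c_*<c_1$, which is equivalent to $\langle\mu^3\rangle>\langle\mu^2\rangle\langle\mu\rangle$. Put $y=|\mu|$ and $F(y)=y\tanh\kappa y$. Pairing $\mu$ with $-\mu$ gives $\langle\mu\rangle=\langle F(y)\rangle$ and $\langle\mu^3\rangle=\langle y^2F(y)\rangle$. If $z$ is an independent copy of $y$, then

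$$
\langle\mu^3\rangle-\langle\mu^2\rangle\langle\mu\rangle=\tfrac12\,\mathbb E\big[(y^2-z^2)\big(F(y)-F(z)\big)\big]>0,
$$

because $F$ is strictly increasing on $[0,1]$. ∎
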